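\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\vol}{\mathop{\mathrm{vol}}}

\begin{document}

\begin{flushleft}
UDK 514.174
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{center}
\Large\textsf{On hyperplane tilings with chambers of equal volume}
\end{center}

\vspace{7pt}

\begin{quote}
Klivans and Swartz asked whether great spheres that cut a sphere into
congruent chambers must be the mirrors of a finite reflection group.
Ehrenborg, Klivans and Reading proved this for the two-dimensional sphere.
We prove it in every dimension, assuming only that the chambers have equal
volume. We also prove that hyperplanes which cut a Euclidean space into
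chambers of equal volume and uniformly bounded diameter are, up to an affine
transformation, the mirrors of an affine Weyl group.
\end{quote}

\section{Introduction}

Throughout, $X$ is the sphere $\mathbb{S}^n$, the Euclidean space
$\mathbb{E}^n$ or the hyperbolic space $\mathbb{H}^n$, with $n\geqslant1$. We
regard $\mathbb{S}^n$ as the unit sphere of a Euclidean vector space $V$, and
$\mathbb{H}^n$ as one sheet of the hyperboloid $[x,x]=-1$ in a Minkowski space
$V$. In these two cases a subset of $X$ is identified with the cone over it,
so hyperplanes of $X$ correspond to linear hyperplanes of $V$.

An \emph{arrangement} is a locally finite set $\A$ of hyperplanes of $X$; on
the sphere it is finite. Its \emph{chambers} are the connected components of
the complement of these hyperplanes. They are open and convex. In the
Euclidean case, all members of $\A$ parallel to a given one form a
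\emph{class}. We write $s_H$ for the orthogonal reflection in $H$, and call
$\A$ a \emph{reflection arrangement} if $s_H\A=\A$ for all $H\in\A$. On the
sphere such an arrangement consists of all mirrors of a finite reflection
group. In $\mathbb{E}^n$, if its chambers are bounded, it consists of all
mirrors of an affine Weyl group, and each class is equally spaced and infinite
in both directions. In both cases the group is transitive on the chambers
(cf.~\cite[ch.~5, \S3 and ch.~6, \S2]{Bour}).

Bibikov and Zhgoon~\cite{BZ} used the map that folds $X$ onto one chamber of a
reflection group to obtain the tilings of Waldspurger~\cite{Wald} and
Meinrenken~\cite{Mein} and their hyperbolic analogue. In~\cite{BZ2} they
proved a formula for the angle measures of a spherical chamber (see
also~\cite{DK}). Klivans and Swartz~\cite{KS} showed that the formula holds
for every spherical arrangement with congruent chambers, and asked whether
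such an arrangement has to be a reflection arrangement. Ehrenborg, Klivans and
Reading~\cite{EKR} proved this for $\mathbb{S}^2$, left the higher dimensions
open, and observed that the statement fails in the Euclidean plane.
Winter~\cite{Wint} settled the case in which the symmetry group of the
arrangement is transitive on the chambers. We know of no earlier answer in
general, and of no earlier result that assumes only equality of volumes.

In section~\ref{sec.lemma} we prove a ``Reflection lemma''. It says that if a
member of a spherical arrangement is not a mirror of symmetry, then the mirror
image of some chamber lies strictly inside another chamber. We also prove
hyperbolic and affine versions. In section~\ref{sec.tilings} we deduce that
equality of volumes characterizes the finite reflection groups
(Theorem~\ref{th.sphere}), which answers the question of Klivans and Swartz,
and characterizes the affine Weyl groups up to affine transformations
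(Theorem~\ref{th.euclid}). No symmetry or periodicity is assumed. In
hyperbolic space there is no such characterization, but the lemma yields a
theorem on dissections of a ball. In section~\ref{sec.prop} we replace volume
by other invariants of a chamber and obtain the converse of the formula
in~\cite{BZ2}.

Comparing a domain with its mirror image is familiar from Alexandrov's
reflection method. The choice of direction in Lemma~\ref{lem.direction} is
borrowed from game theory: it imitates Schmeidler's nucleolus~\cite{Schm} and
Kohlberg's criterion for it~\cite{Kohl}.

\section{Reflection lemma}\label{sec.lemma}

Fix an arrangement $\A$, a hyperplane $H\in\A$ and a vector $v$ transversal to
$H$. In the spherical and hyperbolic cases $v$ is a unit normal, and we work
with cones in $V$. In the Euclidean case we put the origin on $H$ and allow
$v$ to be oblique. Write points as $(x,t)=x+tv$ with $x\in H$, and put
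$$s(x,t)=(x,-t).$$
In the first two cases $s=s_H$, and in the third $s$ is an affine reflection.
It always preserves volume. We call $A\in\A$ \emph{unpaired} if $sA\notin\A$.
Thus $s\A=\A$ exactly when there are no unpaired hyperplanes.

The hyperplane $H$ and the hyperplanes parallel to $v$ are $s$-invariant. Every
other member $A$ of $\A$, in particular every unpaired one, is the graph
$t=\ell_A(x)$ of a nonzero affine function on $H$. We define its \emph{slope}
$k_A$ as follows.

In the spherical and Euclidean cases $H$ is a Euclidean space, and $k_A$ is
the length of the gradient of $\ell_A$. It vanishes only for hyperplanes of
$\mathbb{E}^n$ parallel to $H$. If $k_A>0$, then $\ell_A=k_Ad_A$, where $d_A$
is the signed Euclidean distance in $H$ from $A\cap H$. In the hyperbolic case
we assume throughout this section that \emph{every member of $\A$ meets $H$ in
$\mathbb{H}^n$}. Then $\ell_A(x)=k_A[x,a]$ with $k_A>0$, $a\in H$ and
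$[a,a]=1$. On the hyperboloid this reads $\ell_A=k_A\sinh d_A$, where $d_A$ is
the signed hyperbolic distance in $H$ from $A\cap H$.

For a finite set $T\subset\A$ of graphs, define its \emph{base} and its
\emph{tent} by
\begin{align*}
F(T)&=\{x\in H:\ \ell_A(x)>0\text{ for all }A\in T\},\\
P(T)&=\{(x,t):\ t>0,\ t<\ell_A(x)\text{ for all }A\in T\}.
\end{align*}
(In the hyperbolic case only points of the cone over $X$ are taken.) Call a
hyperplane \emph{harmless} for $T$ if it does not meet $sP(T)$. The members of
$T$ are harmless, and a harmless hyperplane stays harmless when $T$ is
enlarged. Call $T$ \emph{admissible} if the boundary of $P(T)$ contains a
nonempty open subset of an unpaired hyperplane. If $\ell_B$ takes both signs
on $F(T)$, then $B$ meets the open set $P(T)$. Hence
\begin{equation}\label{eq.step}
B\text{ unpaired and }\ell_B\text{ of both signs on }F(T)
\ \Longrightarrow\ T\cup\{B\}\text{ admissible}.
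\end{equation}

\begin{lemma}\label{lem.slope}
Let $B$ be a graph with $k_B>0$ and $k_B\geqslant k_A$ for all $A\in T$. If
$\ell_B$ does not take both signs on $F(T)$, then $B$ is harmless for $T$.
\end{lemma}

\begin{proof}
Let $(x,t)\in P(T)$, so that $x\in F(T)$ and $t>0$. We must show that
$\ell_B(x)\ne-t$. This is clear if $\ell_B\geqslant0$ on $F(T)$. Suppose that
$\ell_B\leqslant0$ on $F(T)$. Since $F(T)$ is open and $k_B>0$, we then have
$d_B<0$ on $F(T)$.

Put $\varphi(d)=d$ in the spherical and Euclidean cases. In the hyperbolic
case put $\varphi(d)=\sinh d$ and rescale the point so that $[x,x]=-1$. Define
$d>0$ by $t=k_B\varphi(d)$. For $A\in T$ of positive slope,
$$k_A\varphi(d_A(x))=\ell_A(x)>t=k_B\varphi(d)\geqslant k_A\varphi(d),$$
so $d_A(x)>d$. For $A\in T$ of slope zero, $\ell_A$ is a positive constant.
Therefore the closed ball in $H$ with center $x$ and radius $d$ lies in
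$F(T)$. On this ball $d_B$ attains the value $d_B(x)+d$. Hence $d_B(x)<-d$,
and $\ell_B(x)<-k_B\varphi(d)=-t$.
\end{proof}

\begin{lemma}\label{lem.tent}
If $T$ is admissible and every unpaired hyperplane is harmless for $T$, then
there are chambers $C\subset P(T)$ and $C'$ with $sC\subsetneq C'$.
\end{lemma}

\begin{proof}
Let $A$ be an unpaired hyperplane with an open piece in the boundary of
$P(T)$. Since $\A$ is locally finite and $sA\notin\A$, this piece contains a
point $z$ such that $z$ lies on no other member of $\A$ and $sz$ lies on no
member of $\A$. The tent is cut out by members of $\A$, so there is a chamber
$C\subset P(T)$ with $z$ on its boundary.

No hyperplane $B\in\A$ meets $sC$. If $B$ is unpaired, this is because $B$ is
harmless. Otherwise $sB\in\A$, and $sB$ does not meet the chamber $C$. Thus
$sC$ lies in a chamber $C'$. The point $sz$ is in the closure of $C'$ and on
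no member of $\A$, so $sz\in C'$. But $sz\notin sC$.
\end{proof}

An open convex set is the interior of its closure. So in this situation
$C'\setminus\overline{sC}$ is a nonempty open set, and $\vol C<\vol C'$
whenever $\vol C$ is finite.

\begin{lemma}[Reflection lemma]\label{lem.main}
Let $\A$ be a finite arrangement in $\mathbb{S}^n$ or $\mathbb{H}^n$, and let
$H\in\A$. In the hyperbolic case assume that every member of $\A$ meets $H$.
If $s_H\A\neq\A$, then on each side of $H$ there is a chamber $C$ such that
$s_HC$ is a proper subset of a chamber.
\end{lemma}

\begin{proof}
Let $v$ point to the chosen side. List the unpaired hyperplanes
$B_1,\ldots,B_m$ in order of nondecreasing slope; all slopes are positive.
Start with $T=\varnothing$ and go through the list. If $\ell_{B_i}$ takes both
signs on the current base, add $B_i$ to $T$. Otherwise leave $T$ unchanged.

The hyperplane $B_1$ is added, so by~\eqref{eq.step} the set $T$ is admissible
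after every step. After step $i$ the hyperplane $B_i$ is harmless, either
because it belongs to $T$ or by Lemma~\ref{lem.slope}. It remains to apply
Lemma~\ref{lem.tent}.
\end{proof}

For an infinite Euclidean arrangement this procedure can push the base off to
infinity. We prevent this by the choice of $v$.

\begin{lemma}\label{lem.direction}
Let $\A$ be an arrangement in $\mathbb{E}^n$ with bounded chambers and
finitely many classes, and let $H\in\A$. There is a vector $v$ such that both
$v$ and $-v$ have the following property. If $k>0$ and $T$ contains a member
of every class with slope in $(0,k]$, then only finitely many members of these
classes meet $F(T)$.
\end{lemma}

\begin{proof}
Let the classes not parallel to $H$ consist of level sets of linear forms
$\lambda_1,\ldots,\lambda_m$, normalized so that the restrictions
$u_j=\lambda_j|_H$ have length $1$. If $\lambda_j(v)\neq0$, the hyperplane
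$\lambda_j=b$ is the graph of $(b-u_j(x))/\lambda_j(v)$, and its slope is
$1/|\lambda_j(v)|$.

Let $v$ run over a fixed hyperplane parallel to $H$ and different from it. List
the numbers $|\lambda_j(v)|$ in nonincreasing order, and choose $v$ so that
this list is lexicographically least. Such a $v$ exists. Indeed, the $u_j$
have no common kernel, because the chambers are bounded. So the first entry of
the list attains its minimum on a compact set, the second entry attains its
minimum on that set, and so on.

Put $J=\{j:|\lambda_j(v)|\geqslant1/k\}$. We claim that for $w\in H$,
\begin{equation}\label{eq.balance}
\lambda_j(v)u_j(w)\leqslant0\text{ for all }j\in J
\ \Longrightarrow\ u_j(w)=0\text{ for all }j\in J.
\end{equation}
Replace $v$ by $v+\varepsilon w$ with small $\varepsilon>0$. For $j\in J$ the
number $|\lambda_j(v)|$ decreases by $\varepsilon|u_j(w)|$, and these numbers
still occupy the first $|J|$ places of the list. By minimality none of them
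can decrease, which proves~\eqref{eq.balance}. Replacing $w$ by $-w$ shows
that~\eqref{eq.balance} also holds for $-v$.

If $F(T)$ is nonempty, its closure is the sum of a polytope and a cone. Every
vector $w$ of this cone satisfies the left side of~\eqref{eq.balance}, since
$T$ contains a member of each class $j\in J$. Hence each $u_j$ with $j\in J$
is bounded on $F(T)$. The claim follows from local finiteness.
\end{proof}

A class consists of hyperplanes $\lambda=b$, where $b$ runs over a discrete set
of \emph{levels}. Call the class \emph{two-sided} if its levels are unbounded
above and below.

\begin{lemma}[Affine reflection lemma]\label{lem.affine}
Let $\A$ be an arrangement in $\mathbb{E}^n$ with bounded chambers and
finitely many classes, all two-sided. For each $H\in\A$ there is an affine
reflection $s$ in $H$ such that either $s\A=\A$, or $sC\subsetneq C'$ for some
chambers $C$ and $C'$.
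\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem.direction} and suppose that $s\A\ne\A$. Let $A$
be an unpaired hyperplane of least slope. If this slope is zero, take $A$
nearest to $H$, and replace $v$ by $-v$ if necessary so that $A$ is given by
$t=h>0$. The set $T=\{A\}$ is admissible. Every unpaired hyperplane of slope
zero is harmless for it, because when such hyperplanes exist we have
$sP(T)=\{-h<t<0\}$.

Now go through the finitely many positive slopes $k\geqslant k_A$ in
increasing order. For each $k$ enlarge $T$ in two steps, using only
hyperplanes of slope at most $k$.

1. Choose a point $(x,t)$ in an open piece of an unpaired hyperplane lying in
the boundary of $P(T)$. From each class with slope in $(0,k]$ add to $T$ a
member $B$ with $\ell_B(x)>t$. This is possible because the class is
two-sided. The tent does not change near $(x,t)$, so $T$ is still admissible.

2. By Lemma~\ref{lem.direction}, only finitely many unpaired hyperplanes of
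slope $k$ now meet $F(T)$. Those that do not meet it are harmless by
Lemma~\ref{lem.slope}. Go through the remaining ones, adding $B$ to $T$
whenever $\ell_B$ takes both signs on the current base. By~\eqref{eq.step} and
Lemma~\ref{lem.slope}, the set $T$ stays admissible and all of them become
harmless.

At the end $T$ is finite and admissible, and every unpaired hyperplane is
harmless. Lemma~\ref{lem.tent} completes the proof.
\end{proof}

\section{Tilings with chambers of equal volume}\label{sec.tilings}

\begin{theorem}\label{th.sphere}
An arrangement on $\mathbb{S}^n$ has chambers of equal volume if and only if
it consists of the mirrors of a finite reflection group.
\end{theorem}

\begin{proof}
The chambers of a reflection group are congruent. Conversely, if
$s_H\A\neq\A$ for some $H\in\A$, then Lemma~\ref{lem.main} gives chambers
with $\vol C<\vol C'$.
\end{proof}

\begin{corollary}
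In any dimension, a finite arrangement of linear hyperplanes with congruent
chambers is a reflection arrangement.
\end{corollary}

In the Euclidean case, equality of volumes is preserved by affine
transformations, so the conclusion can only hold up to such a transformation.
We first compare two natural finiteness conditions.

\begin{lemma}\label{lem.finite}
Suppose that all chambers of an arrangement $\A$ in $\mathbb{E}^n$ have volume
$1$. Then $\A$ has finitely many classes if and only if the diameters of its
chambers are uniformly bounded. In that case the distances between distinct
parallel members of $\A$ are bounded below by some $\delta>0$.
\end{lemma}

\begin{proof}
Suppose that the diameters are at most $D$. A chamber contained in a slab of
width $\varepsilon$ has volume at most $\varepsilon D^{n-1}$, so
$\varepsilon\geqslant\delta=D^{1-n}$. This bounds the distance between
parallel members. Let $A,A'\in\A$ meet at an angle $\theta\leqslant\pi/2$.
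Some chamber inside the wedge of angle $\theta$ has a point of $A\cap A'$ in
its closure, and so lies in a slab of width $D\sin\theta$. Hence
$\sin\theta\geqslant\delta/D$, and there are finitely many classes.

Conversely, suppose that there are finitely many classes. Each chamber is
bounded, being an open convex set of finite volume. The normals of the
infinite classes span the space. Otherwise a line parallel to all these
classes and passing through a chamber would meet only finitely many members of
$\A$, and a ray of it would lie in a chamber. For each infinite class fix the
slab between two of its members.

Let $C$ be a chamber whose largest inscribed ball has radius $r$. The convex
hull of the outer normals of the facets touching this ball contains $0$. Take
a minimal set of $p+1$ normals with this property, where
$1\leqslant p\leqslant n$. The corresponding half-spaces intersect in the
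product of a $p$-simplex of inradius $r$ and an $(n-p)$-dimensional subspace.
Intersect this product with $n-p$ of the fixed slabs, chosen so that all the
normals involved span the space. The result is a nonempty polytope of volume
$cr^p$, where $c$ depends only on the normals and slabs chosen and so takes
finitely many values. This polytope is cut out by members of $\A$, so it
contains a chamber and $cr^p\geqslant1$. Hence $r\geqslant r_0$ for a constant
$r_0>0$. Convex sets of volume $1$ that contain a ball of radius $r_0$ have
uniformly bounded diameter.
\end{proof}

\begin{theorem}\label{th.euclid}
Let $\A$ be an arrangement in $\mathbb{E}^n$ whose chambers have the same
finite volume. The following conditions are equivalent:

(i) $\A$ has finitely many classes;

(ii) the diameters of the chambers are uniformly bounded;

(iii) an affine transformation takes $\A$ to the set of all mirrors of an
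affine Weyl group.
\end{theorem}

\begin{proof}
We may assume that the volume is $1$. Conditions (i) and (ii) are equivalent
by Lemma~\ref{lem.finite}, and both follow from (iii). Assume (i) and (ii),
with diameters at most $D$. We prove (iii) by induction on the number of
classes. Let the classes be given by linear forms $\lambda_0,\ldots,\lambda_m$
and sets of levels $L_0,\ldots,L_m$.

1. \emph{Limits of translates.} The sets $L_j$ are uniformly discrete by
Lemma~\ref{lem.finite}. So every sequence of translates of $\A$ has a
subsequence along which each set of levels converges pointwise to a uniformly
discrete, possibly empty, set. The limit sets define an arrangement $\A'$.

Let $z$ be a point in a chamber $C'$ of $\A'$. This chamber is given by
inequalities $a_j<\lambda_j<b_j$, where $a_j$ and $b_j$ are the levels nearest
to $\lambda_j(z)$ on either side, or $\mp\infty$. The chambers of the
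translates that contain $z$ are given by inequalities of the same form, with
bounds converging to $a_j$ and $b_j$. They lie within distance $D$ of $z$, and
their indicator functions converge almost everywhere to that of $C'$. Hence
$C'$ has volume $1$ and diameter at most $D$. In particular $\A'$ is not
empty.

2. \emph{Every class is two-sided.} Suppose not. After renumbering and a
change of sign, $L_0$ is bounded above. Fix $j\neq0$ and a vector $w$ with
$\lambda_0(w)=1$ and $\lambda_j(w)=0$. In a limit of the translates $\A-qw$,
$q\to+\infty$, class $0$ disappears and $L_j$ is unchanged. By step~1 the
induction hypothesis applies to this limit. Therefore
$L_j=c_j+e_j\mathbb{Z}$ for some $c_j$ and some $e_j>0$.

Now take any $w$ with $\lambda_0(w)=1$. By Dirichlet's theorem on simultaneous
approximation there are integers $q_i\to+\infty$ such that
$q_i\lambda_j(w)\to0$ modulo $e_j$ for all $j\neq0$. The translates $\A-q_iw$
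converge to the arrangement $\A_0$ obtained from $\A$ by deleting class $0$.
So the chambers of $\A_0$ have volume $1$. But a hyperplane of class $0$ cuts
some chamber of $\A_0$, which then contains two chambers of $\A$. This is a
contradiction. (For $m=0$ the arrangement $\A_0$ is empty, which already
contradicts step~1; this starts the induction.)

3. \emph{The reflections.} Lemma~\ref{lem.affine} now applies. Its second
alternative is excluded by the equality of volumes. So for each $H\in\A$ some
affine reflection in $H$ preserves $\A$.

Let $G$ be the group of all affine transformations preserving $\A$. Fix a ball
of radius $r$ inside a chamber. Each $g\in G$ takes it into a chamber, so the
linear part of $g$ has norm at most $D/2r$. Thus the linear parts form a
bounded group, and they preserve an inner product. For this inner product our
affine reflections are orthogonal, and $\A$ is a reflection arrangement with
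bounded chambers.
\end{proof}

\begin{corollary}
An arrangement in $\mathbb{E}^n$ with congruent bounded chambers is an affine
image of the set of mirrors of an affine Weyl group. In particular it is
periodic, and its chambers are products of simplices.
\end{corollary}

\begin{remark}
Thus the planar examples of~\cite{EKR} can only come from affine
transformations, and the same holds in every dimension. We do not know whether
conditions (i) and (ii) of Theorem~\ref{th.euclid} follow from the equality of
volumes alone.
\end{remark}

The hyperbolic case of Lemma~\ref{lem.main} gives a statement about Euclidean
volume. It may be compared with the theorem of Buck and Buck~\cite{Buck} that
three lines never cut a convex plane figure into seven parts of equal area.

\begin{theorem}\label{th.ball}
Let finitely many hyperplanes of $\mathbb{E}^n$, $n\geqslant2$, meet an open
ball, and suppose that every two of them have a common point in the ball. If
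they cut the ball into pieces of equal volume, then they pass through its
center and are the mirrors of a finite reflection group.
\end{theorem}

\begin{proof}
Regard the ball as the Klein model $|y|<1$ of $\mathbb{H}^n$. Suppose that one
of the hyperplanes is $H=\{y_1=a\}$ with $0<a<1$. Its normal in $V$ is
$e=(a,1,0,\ldots,0)$, and
$$s_H(1,y)=(1,y)-\frac{2(y_1-a)}{1-a^2}\,e.$$
The zeroth coordinate of this vector is $q(y)=1-2a(y_1-a)/(1-a^2)$. Since
$|\det s_H|=1$, the induced projective map of the ball has Jacobian of
absolute value $q(y)^{-(n+1)}$. On the cap $y_1>a$ we have $0<q<1$, so there
the map strictly increases Euclidean volume.

The cap contains a chamber $C$ such that $s_HC$ lies in a chamber $C'$. This
is clear if $s_H$ preserves the arrangement, and otherwise it follows from
Lemma~\ref{lem.main}. Then $C'$ has greater Euclidean volume than $C$, a
contradiction. So all the hyperplanes pass through the center, and
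Theorem~\ref{th.sphere} applies.
\end{proof}

Parallel cuts show that the assumption on intersections cannot be dropped.

\begin{remark}
Theorems~\ref{th.sphere} and~\ref{th.euclid} have no analogue for infinite
hyperbolic arrangements, even with congruent compact chambers. Take a triangle
in $\mathbb{H}^2$ with distinct angles $\alpha,\beta,\gamma$ of sum $\pi/2$.
By Poincar\'e's polygon theorem it is a fundamental domain for the group
generated by the half-turns about the midpoints of its sides. Around each
vertex the angles $\alpha,\beta,\gamma$ repeat four times. Any six consecutive
angles add up to $\pi$, so the edges of the tiling form complete lines.
Adjacent angles differ, so these lines do not form a reflection arrangement.

For $n=3$ or $4$, let $Q$ be the union of two regular right-angled dodecahedra,
respectively $120$-cells, with a common facet $G$. Let $F$ be a facet of the
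first one that is disjoint from $G$ and not opposite to it. Some symmetry of
$F$ does not extend to $Q$. Gluing two copies of $Q$ along $F$ by this
symmetry gives a right-angled polytope. The mirrors of its reflection group,
together with the images of the hyperplane of $F$, cut $\mathbb{H}^n$ into
copies of $Q$. The reflection in $F$ does not preserve this arrangement.
\end{remark}

\section{Properties of chambers}\label{sec.prop}

In this section $\A$ is an arrangement on $\mathbb{S}^n$ whose hyperplanes
have zero intersection in $V$, and $N$ is the number of its chambers. The
closed chambers are then pointed cones. Lemma~\ref{lem.main} gives an
inclusion of chambers, so in Theorem~\ref{th.sphere} volume may be replaced by
any strictly monotone invariant of congruence.

For a convex cone $K$, let $\sigma(K)$ be the fraction of the unit ball of its
linear span that lies in $K$, and let $K^*$ be the dual cone. The \emph{angle
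measures} of a chamber $C$ are
$$\nu_k(C)=\sum_{\dim F=k}\sigma(F)\,\sigma(C^*\cap F^\perp),
\qquad 0\leqslant k\leqslant n+1,$$
where $F$ runs over the faces of $\overline C$. Thus $\nu_{n+1}(C)=\sigma(C)$
and $\nu_0(C)=\sigma(C^*)$. For a reflection group $W$, Bibikov and
Zhgoon~\cite{BZ2} proved that $\nu_k(C)$ is the proportion of elements of $W$
whose fixed space has dimension $k$. For any arrangement with characteristic
polynomial $\sum a_kt^k$, Klivans and Swartz~\cite{KS} proved that
\begin{equation}\label{eq.KS}
\sum_C\nu_k(C)=|a_k|.
\end{equation}

For $1\leqslant k\leqslant n$, let $\gamma_k(C)$ be the probability that a
uniformly random $k$-dimensional subspace of $V$ meets the open cone $C$. We
have $\gamma_1(C)=2\sigma(C)$ and $\gamma_n(C)=1-2\sigma(C^*)$. By Crofton's
formula, $\gamma_2(C)$ is proportional to the area of the boundary of the
spherical chamber when $n\geqslant2$.

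\begin{proposition}\label{prop.mono}
Let $C\subsetneq C'$ be nonempty open polyhedral cones with pointed closures.
Then $\gamma_k(C)<\gamma_k(C')$ for $1\leqslant k\leqslant n$.
\end{proposition}

\begin{proof}
Take $y\in C'\setminus\overline C$. Since $\overline{C'}$ is pointed,
$-y\notin\overline C$. So the image of $\overline C$ in $V/\mathbb{R}y$ is a
pointed cone, and only $0$ maps to $0$. Hence some hyperplane through $y$
meets $\overline C$ only in $0$. A $k$-dimensional subspace of this hyperplane
that contains $y$ meets $C'$, and meets $\overline C$ only in $0$. The same
holds for all nearby subspaces, and these have positive probability.
\end{proof}

\begin{theorem}\label{th.prop}
The following conditions are equivalent:

(i) $\A$ is a reflection arrangement;

(ii) for some $k$ with $1\leqslant k\leqslant n$, all chambers have the same
value of $\gamma_k$;

(iii) all spherical chambers have the same first Dirichlet eigenvalue of the
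Laplacian;

(iv) $\nu_k(C)=|a_k|/N$ for all chambers $C$ and all $k$;

(v) all the dual cones $C^*$ have the same solid angle.
\end{theorem}

\begin{proof}
If (i) holds, the chambers are congruent. This gives (ii) and (iii), and
together with~\eqref{eq.KS} it gives (iv). Condition (v) follows from the case
$k=0$ of (iv), and it is the case $k=n$ of (ii).

If (i) fails, Lemma~\ref{lem.main} gives chambers with $s_HC\subsetneq C'$.
Then (ii) fails by Proposition~\ref{prop.mono}. Condition (iii) fails because
the first Dirichlet eigenvalue of a connected domain strictly decreases when a
set with nonempty interior is added to it.
\end{proof}

So the formula of~\cite{BZ2}, in the form (iv), holds for reflection
arrangements and for no others. In the language of polytopes we obtain a
strengthening of Winter's theorem~\cite{Wint} that the normal fan of a
vertex-transitive zonotope is a reflection arrangement.

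\begin{corollary}
A full-dimensional zonotope has the same solid angle at all vertices if and
only if its normal fan is formed by the chambers of a finite reflection group.
\end{corollary}

\begin{proof}
The normal fan is formed by the chambers $C$ of the arrangement orthogonal to
the edges, and the tangent cone at the vertex corresponding to $C$ is $-C^*$.
Apply the equivalence of (i) and (v).
\end{proof}

\end{document}
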